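\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Xreg}{X^{\mathrm{reg}}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Non-flexible almost homogeneous varieties]{Non-flexible almost homogeneous affine varieties of semisimple groups}
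\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected semisimple group of rank at least four acts with an open orbit on a normal affine variety that is not flexible. The variety can be chosen to remain non-flexible after multiplication by an affine space of any prescribed dimension. These are the first non-flexible almost homogeneous affine varieties of semisimple groups. The proof rests on a new obstruction to additive group actions, which comes from the minimal model program and the boundedness of Fano varieties.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero. Given an irreducible affine variety $X$, write $\SAut(X)$ for the subgroup of $\Aut(X)$ generated by all actions of the additive group $\Ga$. The variety $X$ is \emph{flexible} if at each regular point the velocity vectors of $\Ga$-actions span the tangent space. When $\dim X\geq 2$, this holds exactly when $\SAut(X)$ is transitive on the regular locus $\Xreg$, and the action on $\Xreg$ is then infinitely transitive~\cite[Theorem~0.1]{AFKKZ}.

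Many flexible varieties are \emph{almost homogeneous}: they contain an open orbit of a connected linear algebraic group $G$. Suppose that $G$ is semisimple. Then $G$ is generated by additive subgroups, so $\SAut(X)$ has an open orbit too. Flexibility means that further automorphisms move every regular point into this orbit. Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg~\cite{AFKKZ} proved that such automorphisms exist when $X$ is smooth, and when $X$ is a normal $\mathrm{SL}_2$-threefold. In~\cite{AFKKZ2} they asked which normal almost homogeneous affine varieties are flexible, and noted that all the examples known to them are.

A series of positive results followed, for reductive groups as well. Non-degenerate toric varieties and cones over flag varieties had been treated in~\cite{AKZ}. Horospherical varieties of semisimple groups were treated in~\cite{Sh1}, normal horospherical varieties in~\cite{GS}, and non-normal toric varieties in~\cite{BG}. Gaifullin and Kikteva~\cite{GK} united these results in a criterion for all affine horospherical varieties of complexity zero. Shafarevich~\cite{Sh2} and Avdeev and Zhgoon~\cite{AZ} then settled the case of spherical varieties. In all these classes the only obstruction to flexibility is a non-constant invertible function on $\Xreg$, and no such function exists when $G$ is semisimple. As recorded in~\cite{Sh2}, no non-flexible affine variety with an open orbit of a semisimple group was known, normal or not.

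In this paper we show that such varieties exist for all but finitely many semisimple groups. Namely, \emph{every connected semisimple group $G$ of rank at least four has a finite subgroup $\Gamma$ and a normal affine embedding $X$ of $G/\Gamma$ that is not flexible}; see Theorem~\ref{thmmain}. The variety $X$ contains a divisor that no $\Ga$-action moves. For any given $m$ we can arrange the same for $X\times\AAA^m$. Non-flexible varieties with an open $\SAut(X)$-orbit were found earlier by Kovalenko~\cite{Ko}, and examples with an invariant divisor by Gaifullin~\cite{Ga} and Nikitina~\cite{Ni}. The new feature is that a semisimple group already has an open orbit.

Our variety $X$ is the quotient of a unirational variety by a group $H=(\ZZ/p)^3\rtimes\langle c\rangle$, where the prime $p$ is large compared with the dimension. The invariant divisor is the branch divisor of $c$. Its invariance is a general property of such quotients; see Theorem~\ref{thminv}. The idea is as follows. On a Fano variety from a bounded family, the group $(\ZZ/p)^3$ lies in a torus normalized by $c$. This torus forces every divisorial valuation with inertia group $\langle c\rangle$ to have large log discrepancy. Hence such divisors are not horizontal in an $H$-equivariant Mori fibre space. A $\Ga$-action moving the branch divisor gives a $\PP^1$-fibration in which the divisor is horizontal. We join the two fibrations by a chain of fibrations of Fano type and show, by induction on the dimension, that the bound on log discrepancies passes along the chain.

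The chain is constructed by the method that Hacon and M\textsuperscript{c}Kernan~\cite{HM} used for the Sarkisov program. We rely on~\cite{BCHM}, on Birkar's theorems~\cite{Bi1,Bi2}, and on the canonical bundle formula~\cite{Am}. Boundaries that record ramification on all birational models are studied in~\cite{Ch}. The use of bounded complements to place a large finite group in a torus appears in the work of Moraga~\cite{Mo}.

\section{Preliminaries}

\subsection{Additive group actions}
We need one standard fact.

\begin{lemma}\label{lemslice}
Let $\Ga$ act non-trivially on a normal affine variety $X$, and let $k$ be the field of fractions of $\KK[X]^{\Ga}$. Then the localization of $\KK[X]$ at the nonzero invariants is a polynomial ring $k[s]$. The closed points of the line $\Spec k[s]$ correspond to prime divisors of $X$, and every non-invariant prime divisor occurs among them.
\end{lemma}
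\begin{proof}
The first claim is the existence of a local slice; see~\cite[Chapter~1]{Fr}. The closed points of the line are the prime divisors on which no nonzero invariant vanishes. Finally, every component of the zero locus of an invariant is invariant.
\end{proof}

\subsection{Valuations and log discrepancies}\label{subsecval}
We follow the terminology of~\cite{KM}. A \emph{function field} is a finitely generated extension of $\KK$. It is \emph{rationally connected} if its smooth projective models are. This property passes to subfields containing $\KK$.

Let $k\subseteq L$ be function fields. A \emph{normalized valuation} of $L/k$ is a valuation $\ord_E$, where $E$ is a prime divisor on a normal $k$-variety with function field $L$. We often write $E$ for $\ord_E$. The set $\Val(L/k)$ consists of the positive rational multiples of normalized valuations and of the trivial valuation. Restriction to an intermediate field $L'$ maps it to $\Val(L'/k)$.

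A \emph{pair} $(Z,B)$ over $k$ consists of a normal projective geometrically integral $k$-variety $Z$ and a $\QQ$-divisor $B$ such that $K_Z+B$ is $\QQ$-Cartier. We denote by $a(v;Z,B)$ the log discrepancy of a normalized valuation $v$, and extend it to $\Val(k(Z)/k)$ by $a(qv;Z,B)=q\,a(v;Z,B)$. A prime divisor with coefficient $b$ in $B$ has log discrepancy $1-b$. The pair is \emph{klt} (respectively, \emph{lc}) if $B\geq0$ and all normalized valuations have positive (respectively, non-negative) log discrepancy. A normalized valuation is \emph{exceptional} if it is not given by a prime divisor on $Z$. A klt pair has only finitely many exceptional valuations of log discrepancy less than one~\cite[Proposition~2.36]{KM}. If $\pi\colon Z'\to Z$ is finite and surjective and $K_{Z'}+B'=\pi^*(K_Z+B)$, then
\begin{equation}\label{eqhur}
a(w;Z',B')=a(w|_{k(Z)};Z,B);
\end{equation}
see the proof of~\cite[Proposition~5.20]{KM}.

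An \emph{$N$-form} of $L/k$ is a nonzero element $\omega\in(\bigwedge^{\mathrm{top}}\Omega_{L/k})^{\otimes N}$. For a normalized valuation $w$, let $\Omega^{\log}_w$ be the module over its valuation ring spanned by all forms $\dlog f$, $f\in L^\times$. It has a basis $\dlog y_1,\ldots,\dlog y_l$, where $y_1$ is a uniformizer and $y_2,\ldots,y_l$ lift a transcendence basis of the residue field over $k$. Put
$$
a_\omega(w)=\frac{w(g)}N,\qquad\text{where }\ \omega=g\,(\dlog y_1\wedge\ldots\wedge\dlog y_l)^{\otimes N},
$$
and extend $a_\omega$ by homogeneity. If $N(K_Z+B)\sim0$, then $-NB$ is the divisor of an $N$-form $\omega$ of $k(Z)/k$. This form is unique up to a factor in $k^\times$, and $a_\omega(w)=a(w;Z,B)$.

\subsection{Minimal models, complements, and adjunction}
A \emph{contraction} is a projective morphism $f\colon Z\to S$ with $f_*\mathcal O_Z=\mathcal O_S$. A \emph{birational contraction} is a birational map of normal projective varieties whose inverse contracts no divisor. A $\QQ$-divisor is \emph{big} if it is $\QQ$-linearly equivalent to the sum of an ample and an effective one. A birational contraction $\phi\colon Z\dashrightarrow Z'$ is a \emph{weak lc model} of $(Z,B)$ if $K_{Z'}+\phi_*B$ is nef and, on a common resolution, the pullback of $K_Z+B$ exceeds that of $K_{Z'}+\phi_*B$ by an effective divisor exceptional over $Z'$.

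A pair over $k$ is the generic fibre of a projective family over a $\KK$-variety. We apply the results quoted below to such a family and shrink its base when necessary.

\begin{theorem}[{\cite[Theorem~1.2 and Corollaries~1.1.5, 1.3.3, 1.4.3]{BCHM}}]\label{thmbchm}
Let $(Z,B)$ be a klt pair.
\begin{enumerate}
\item Every finite set of exceptional valuations of log discrepancy less than one is the set of exceptional divisors of a projective birational morphism $Z'\to Z$ with $Z'$ $\QQ$-factorial.
\item If $B$ is big and $K_Z+B$ is pseudo-effective, then $(Z,B)$ has a $\QQ$-factorial weak lc model.
\item If $Z$ is $\QQ$-factorial, $Z\to S$ is a contraction, and $K_Z+B$ is not pseudo-effective over $S$, then some $(K_Z+B)$-minimal model program over $S$ ends with a Mori fibre space.
\item Let $k=\KK$, let $Z$ be $\QQ$-factorial, and consider a rational polytope of klt boundaries $\Theta$ on $Z$, all containing a fixed general ample $\QQ$-divisor. Those $\Theta$ for which $K_Z+\Theta$ is pseudo-effective form a rational polytope. It is a finite union of rational polytopes, on each of which the pairs $(Z,\Theta)$ have a common weak lc model.
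\end{enumerate}
\end{theorem}

If $\Theta$ in (4) is rational and $\phi\colon Z\dashrightarrow Z'$ is a weak lc model, then $K_{Z'}+\phi_*\Theta$ is semiample by the base point free theorem.

The next lemma is a standard form of Birkar's theorem on complements.

\begin{lemma}\label{lemcompl}
For every $n$ there is a positive integer $N=N(n)$ with the following property. Let $(Z,B)$ be a $\QQ$-factorial klt pair over $k$ with $\trdeg_\KK k(Z)\leq n$, $B$ big, and $K_Z+B\sim_\QQ0$. Let $0\leq\Psi\leq B$ have coefficients in $\{1-\frac1m\mid m\in\ZZ_{>0}\}\cup\{\frac13\}$. Then there is an lc pair $(Z,B^+)$ with $B^+\geq\Psi$ and $N(K_Z+B^+)\sim0$.
\end{lemma}
\begin{proof}
The variety $Z$ is of Fano type. So if $-(K_Z+\Psi)$ is nef, the claim is given by~\cite[Theorems~1.7 and~1.8]{Bi1}. In general, take a $\QQ$-factorial weak lc model $\phi\colon Z\dashrightarrow Z'$ of $(Z,B+t(B-\Psi))$ for a small rational $t>0$. Since
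$$K_Z+B+t(B-\Psi)\sim_\QQ-t(K_Z+\Psi),$$
the nef case applies to $Z'$, $\phi_*B$ and $\phi_*\Psi$. Let $B^+$ be the crepant transform on $Z$ of the resulting boundary. On a common resolution the pullback of $K_Z+\Psi$ is at most that of $K_{Z'}+\phi_*\Psi$. Hence $B^+\geq\Psi$.
\end{proof}

We also need a known consequence of the canonical bundle formula; compare~\cite{FG}.

\begin{lemma}\label{lemadj}
Let $(Z,B)$ be a klt pair over $k$, and let $f\colon Z\to S$ be a contraction with $K_Z+B\sim_\QQ-f^*M$ for an ample $\QQ$-divisor $M$. Then there is a klt pair $(S,B_S)$ such that $-(K_S+B_S)$ is ample and
$$a(u|_{k(S)};S,B_S)\leq a(u;Z,B)\qquad\text{for all }u\in\Val(k(Z)/k).$$
\end{lemma}
\begin{proof}
By~\cite[Theorem~0.2]{Am}, there is a resolution $\sigma\colon S'\to S$ with $-\sigma^*M\sim_\QQ K_{S'}+B'+M'$, where $M'$ is nef and $B'$ has the following property. For every prime divisor $Q$ over $S$, the number $a(Q;S',B')$ is the log canonical threshold of the pullback of $Q$ over the generic point of $Q$. In other words, it is the minimum of $a(u;Z,B)$ over all $u$ with $u|_{k(S)}=\ord_Q$. In particular, it is positive.

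The divisor $M'+\frac12\sigma^*M$ is nef and big. So it is $\QQ$-linearly equivalent to some $J\geq0$ for which $(S',B'+J)$ still has positive log discrepancies. Put $B_S=\sigma_*(B'+J)$. Then $K_S+B_S\sim_\QQ-\frac12M$, and $(S,B_S)$ has the same log discrepancies as $(S',B'+J)$. Every prime divisor of $S$ is dominated by a prime divisor of $Z$, whose log discrepancy is at most one. Thus $B_S\geq0$.
\end{proof}

\section{Special valuations on finite quotients}\label{secspecial}

\begin{definition}
Let $p$ be a prime and $r\geq1$. A finite group $H$ is \emph{of type $(p,r)$} if it has a normal subgroup $A\cong(\ZZ/p)^r$ such that $H/A$ is cyclic of order prime to $p$ and no non-trivial element of $A$ is central in $H$.
\end{definition}

Let such a group act faithfully on a function field $L$ by $\KK$-automorphisms. Put $e=|H/A|$; then $e\geq2$. For a normalized valuation $v$ of $L^H/\KK$, consider the inertia group of an extension of $v$ to $L$. It is a cyclic subgroup of $H$, defined up to conjugacy, and its order $e(v)$ is the ramification index.

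\begin{definition}
A normalized valuation of $L^H/\KK$, or a prime divisor defining it, is \emph{special} if its inertia group maps onto $H/A$.
\end{definition}

The inertia group of a special valuation $v$ meets $A$ in a central subgroup of $H$, hence trivially. So $e(v)=e$. Put
$$
\alpha(r)=\min\Big\{1,\frac r3\Big\},\qquad
d(v)=\begin{cases}\max\{1/e,\ \alpha(r)\}&\text{if $v$ is special},\\ 1/e(v)&\text{otherwise.}\end{cases}
$$
For a normal $k$-variety $Z$ with $k(Z)=L^H$ we define
$$
\Lambda_Z=\sum_E\Big(1-\frac1{e(E)}\Big)E,\qquad \Delta_Z=\sum_E\big(1-d(E)\big)E,
$$
where $E$ runs over the prime divisors of $Z$. The pullback of $K_Z+\Lambda_Z$ to the normalization of $Z$ in $L$ is the canonical divisor. We have $0\leq\Delta_Z\leq\Lambda_Z$, and the two divisors can differ only along special divisors.

\begin{definition}
Let $k$ be a function field that is algebraically closed in $L^H$. A pair $(Z,B)$ over $k$ with $k(Z)=L^H$ is \emph{admissible} if it is klt, $K_Z+B\sim_\QQ0$, and $B-\Delta_Z$ is effective and big.
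\end{definition}

The aim of this section is the following estimate.

\begin{theorem}\label{thmdisc}
For every $n$ there is a number $p_0(n)$ with the following property. Let a group $H$ of type $(p,r)$ with $p>p_0(n)$ act faithfully on a rationally connected function field $L$ with $\trdeg_\KK L\leq n$. Let $(Z,B)$ be an admissible pair over a subfield $k$ of $L^H$. Then $a(v;Z,B)\geq\alpha(r)$ for every special valuation $v$ trivial on $k$.
\end{theorem}

We first record two operations on admissible pairs.

\begin{lemma}\label{lemmod}
Let $(Z,B)$ be admissible.
\begin{enumerate}
\item If $\phi\colon Z\dashrightarrow Z'$ is a birational contraction, then $(Z',\phi_*B)$ is admissible.
\item Let $\mu\colon Z'\to Z$ be a birational morphism from a normal projective variety such that $a(E;Z,B)<d(E)$ for all its exceptional divisors $E$. If $K_{Z'}+B'=\mu^*(K_Z+B)$, then $(Z',B')$ is admissible.
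\end{enumerate}
Neither operation changes log discrepancies.
\end{lemma}
\begin{proof}
Both operations are crepant since $K_Z+B\sim_\QQ0$. Pushforward preserves effectivity and bigness, which gives (1). In (2), the divisor $B'-\Delta_{Z'}$ is effective and contains every exceptional divisor. It is $\QQ$-linearly equivalent to $\mu^*M+J$, where $M$ is ample and the negative part of $J$ is exceptional. A convex combination of these two expressions shows that it is big.
\end{proof}

The following lemma is the only place where $p$ has to be large; compare~\cite[Section~4]{Mo}.

\begin{lemma}\label{lemtorus}
For all $n$ and $N$ there is a number $p_1(n,N)$ with the following property. Let $(F,B_F)$ be an lc pair over a function field $k$, where $F$ is a Fano variety with canonical singularities, $\dim F\leq n$, and $N(K_F+B_F)\sim0$. Then the identity component of $\Aut(F,B_F)$ is a torus. Its maximal split subtorus contains every element of $\Aut(F,B_F)(k)$ of prime order $p>p_1(n,N)$.
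\end{lemma}
\begin{proof}
First work over $\overline k$. By~\cite[Theorem~1.1]{Bi2}, canonical Fano varieties of dimension at most $n$ form a bounded family. So a fixed multiple of $-K_F$ embeds $F$ in a projective space of bounded dimension, and $F$ and the integral divisor $NB_F$ have bounded degrees. The group $\Aut(F,B_F)$ is the stabilizer of their Chow points in the projective linear group. These stabilizers form a family of finite type, so their numbers of components are bounded. Take $p_1(n,N)$ larger than this bound and than $n+1$.

Let $\omega$ be an $N$-form with divisor $-NB_F$. The group $\Aut(F,B_F)$ multiplies $\omega$ by a character. Suppose that it contains a subgroup $\Ga$. Then $\omega$ is $\Ga$-invariant. Write $\overline k(F)=\overline k(F)^{\Ga}(s)$, with $\Ga$ translating $s$. Then $\omega$ is the product of $(ds)^{\otimes N}$ and an $N$-form of the field of invariants. The valuation at $s=\infty$ has log discrepancy $-1$, which is impossible. Hence the identity component is a torus, of dimension at most $n$.

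Let $\mathcal N$ be its lattice of cocharacters over $\overline k$. The Galois group of $k$ acts on $\mathcal N$ through a finite group $W$, whose order is prime to $p$ since $p>n+1$. As $k$ contains all roots of unity, the group of $k$-rational $p$-torsion points of the torus is $(\mathcal N/p\mathcal N)^W=\mathcal N^W/p\mathcal N^W$. It lies in the maximal split subtorus.
\end{proof}

From now on we put $p_0(n)=p_1(n,N(n))$, with $N(n)$ from Lemma~\ref{lemcompl}. The next lemma shows how a torus contributes to log discrepancies.

\begin{lemma}\label{lemgain}
Let $k\subseteq L_0\subseteq L=L_0(x_1,\ldots,x_s)$ be function fields, with the $x_i$ algebraically independent over $L_0$. Let $T=(\KK^\times)^s$ act on $L$ over $L_0$ by scaling the $x_i$. Let $c$ be an automorphism of $L/k$ of order $e$ that normalizes $T$ and acts on it through an automorphism of the character lattice without nonzero fixed vectors. Let $w$ be a normalized valuation of $L/k$ such that $c$ preserves $w$ and acts trivially on its residue field. Finally, let $\omega$ be a $T$-semi-invariant $N$-form with $a_\omega\geq0$ on $\Val(L/k)$. Then there is $w'\in\Val(L/k)$ with
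$$w'|_{L_0}=w|_{L_0}\qquad\text{and}\qquad a_\omega(w')\leq a_\omega(w)-\frac{es}2.$$
\end{lemma}
\begin{proof}
Let $\eta=\dlog y_1\wedge\ldots\wedge\dlog y_l$ be a top form of $L_0/k$ adapted to $w|_{L_0}$ as in Section~\ref{subsecval}. If $w|_{L_0}$ is trivial, any transcendence basis will do. Put $\theta=\eta\wedge\dlog x_1\wedge\ldots\wedge\dlog x_s$. By semi-invariance, $\omega=g\,x_1^{m_1}\cdots x_s^{m_s}\theta^{\otimes N}$ with $g\in L_0$. The function $a_\omega$ takes the values $\pm m_i/N$ at $x_i=0$ and $x_i=\infty$. Hence all $m_i$ vanish. Define $w'$ on polynomials in the $x_i$ as the minimum of the values of $w$ on the coefficients. The residues of the $x_i$ for $w'$ are algebraically independent over the residue field of $L_0$. So $a_\omega(w')=w(g)/N$.

Choose a uniformizer $\pi$ of $w$ with $c(\pi)=\zeta\pi$, where $\zeta$ is a primitive $e$-th root of unity. By averaging, choose $c$-invariant lifts of a transcendence basis of the residue field. This gives a basis of $\Omega_w^{\log}$ consisting of $c$-invariant forms. A function of $c$-eigenvalue $\zeta^b$ has valuation congruent to $b$ modulo $e$. Therefore an element of $\Omega^{\log}_w$ of eigenvalue $\zeta^b$, $0\leq b<e$, lies in $\pi^b\Omega_w^{\log}$.

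The automorphism $c$ preserves $L_0=L^T$ and sends each monomial in the $x_i$ to an $L_0$-multiple of a monomial. So modulo $L\,dL_0$ it acts on the $\KK$-span of the forms $\dlog x_i$ as it does on characters of $T$. Choose an eigenbasis for this action, with eigenvalues $\zeta^{b_1},\ldots,\zeta^{b_s}$ and $0<b_j<e$. The action is defined over $\ZZ$, so this list of eigenvalues is stable under inversion. Thus $b_1+\ldots+b_s=es/2$.

Let $\xi_j\in\Omega_w^{\log}$ be the $\zeta^{b_j}$-eigencomponent of the $j$-th basis form. It is congruent to that form modulo $L\,dL_0$, and it lies in $\pi^{b_j}\Omega^{\log}_w$. Hence $\theta$ is a nonzero constant multiple of $\eta\wedge\xi_1\wedge\ldots\wedge\xi_s$. The factors of $\eta$ also lie in $\Omega^{\log}_w$. We conclude that $a_\omega(w)\geq w(g)/N+es/2$.
\end{proof}

We now prove Theorem~\ref{thmdisc} for pairs that have a fibration along which the boundary contains the whole divisor $\Lambda_Z$.

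\begin{lemma}\label{lemkey}
Let $H$, $L$ and $(Z,B)$ be as in Theorem~\ref{thmdisc}. Assume that the theorem holds, with the same $n$ and $p$ and for all $r$, for fields of smaller transcendence degree than $L$. Let $f\colon Z\to S$ be a contraction with $\dim S<\dim Z$ such that $B-\Lambda_Z$ is effective and nonzero on the generic fibre of $f$. Then $a(v;Z,B)\geq\alpha(r)$ for every special valuation $v$ trivial on $k$.
\end{lemma}
\begin{proof}
Suppose that $v$ is special and $a(v;Z,B)<\alpha(r)$.

\smallskip
\emph{Step 1: reduction to a Fano fibre.} Extract all exceptional valuations $u$ that are trivial on $k(S)$ and satisfy $a(u;Z,B)<1/e(u)$. By Theorem~\ref{thmbchm}(1) and Lemma~\ref{lemmod}, we may thus assume that there are none and that $Z$ is $\QQ$-factorial. Let $\Lambda^h$ be the part of $\Lambda_Z$ dominating $S$. Then $\Lambda^h\leq B$, and
\begin{equation}\label{eqcan}
a(u;Z,\Lambda^h)\geq1/e(u)\quad\text{for all normalized $u$ trivial on $k(S)$}.
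\end{equation}
The divisor $K_Z+\Lambda^h\sim_\QQ-(B-\Lambda^h)$ is not pseudo-effective over $S$. Run its minimal model program over $S$, and replace $f$ by the resulting Mori fibre space. The pair $(Z,B)$ stays admissible, with the same log discrepancies. Log discrepancies of $(Z,\Lambda^h)$ do not decrease in this program. So, with $\Lambda^h$ redefined for the new $f$, we still have $\Lambda^h\leq B$ and~\eqref{eqcan}. Moreover, $-(K_Z+\Lambda^h)$ is now ample on the generic fibre of $f$.

Let $F$ be the normalization of this fibre in $L$, and let $L_1$ be the algebraic closure of $k(S)$ in $L$. By~\eqref{eqhur} and~\eqref{eqcan}, $F$ is a Fano variety over $L_1$ with canonical singularities. The group $H$ acts on $F$, semilinearly over $L_1$. Let $H_1$ be the kernel of its action on $L_1$, and write $A_1=A\cap H_1\cong(\ZZ/p)^\rho$.

\smallskip
\emph{Step 2: a bounded complement.} Since $a(v;Z,B)<d(v)$, there is a $\QQ$-factorial admissible pair $(Z',B')$, crepant over $(Z,B)$, on which $v$ is given by a prime divisor $R$. Let $\Psi$ be the coefficientwise maximum of $\Delta_{Z'}$, of $(1-\alpha(r))R$, and of the strict transform of $\Lambda^h$. Then $\Psi\leq B'$. Apply Lemma~\ref{lemcompl} and push the result forward to $Z$. With $N=N(n)$, we get an lc pair $(Z,B^+)$ such that
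$$
N(K_Z+B^+)\sim0,\quad B^+\geq\Delta_Z,\quad B^+\geq\Lambda^h,\quad a(v;Z,B^+)\leq\alpha(r).
$$

\smallskip
\emph{Step 3: the torus.} We claim that for every special valuation $u$ trivial on $k$ there is $u'\in\Val(L^H/k)$ with
\begin{equation}\label{eqgain}
u'|_{k(S)}=u|_{k(S)},\qquad a(u';Z,B^+)\leq a(u;Z,B^+)-\rho/2.
\end{equation}
For $\rho=0$ take $u'=u$. Assume that $\rho>0$.

Let $K_F+B_F$ be the pullback of $K_Z+B^+$. The divisor $B_F$ is $H$-invariant, and it is effective because $B^+\geq\Lambda^h$. By Lemma~\ref{lemtorus}, the group $A_1$ lies in the maximal split torus of $\Aut(F,B_F)$. Let $\mathcal N$ be the cocharacter lattice of this split torus. The group $H$ acts on $\mathcal N$ by conjugation. Since $H$ fixes $\KK$, it normalizes the subgroup $\mathcal N\otimes\KK^\times\subseteq\Aut(L)$ and acts on it through $\mathcal N$.

Let $w$ be a normalized valuation of $L$ with $w|_{L^H}=eu$, and let $c$ generate its inertia group. Then $c$ fixes no non-trivial element of $A$. Put $\mathcal N_0=\ker(1+c+\ldots+c^{e-1})\subseteq\mathcal N$. Since $p\nmid e$, we have
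$$\mathcal N/p\mathcal N=\mathcal N^c/p\mathcal N^c\oplus\mathcal N_0/p\mathcal N_0.$$
The subgroup $A_1$ meets the first summand trivially. So the rank $s$ of $\mathcal N_0$ is at least $\rho$.

The split torus with cocharacter lattice $\mathcal N_0$ acts faithfully on $F$. Hence $L=L_0(x_1,\ldots,x_s)$, where $L_0\supseteq L_1$ is its field of invariants and the $x_i$ are semi-invariants whose weights form a basis of the character lattice. Let $\omega$ be an $N$-form with divisor $-NB^+$, regarded as an $N$-form of $L/k$. Its quotient by an $N$-form of $L_1/k$ has divisor $-NB_F$ on $F$. Therefore $\omega$ is semi-invariant under the torus. By~\eqref{eqhur} we have $a_\omega\geq0$. Lemma~\ref{lemgain} now gives a valuation $w'$, and $u'=\frac1e\,w'|_{L^H}$ satisfies~\eqref{eqgain}.

If $\rho=r$, then~\eqref{eqgain} yields $a(v';Z,B^+)\leq\alpha(r)-r/2<0$, which is impossible. So $\rho<r$.

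\smallskip
\emph{Step 4: descent to the base.} The group $\overline H=H/H_1$ acts faithfully on $L_1$, with field of invariants $k(S)$. It is of type $(p,r-\rho)$ because $A$ is a semisimple $H/A$-module. The field $L_1$ is rationally connected and has smaller transcendence degree than $L$. We write $\overline e$, $\overline d$ and $\Delta_S$ for the data attached to this action. Inertia groups in $H$ map into inertia groups in $\overline H$. Hence the restriction to $k(S)$ of a special valuation is non-trivial, and it is a positive integer multiple of a special valuation.

As $B-\Delta_Z$ is big, it is $\QQ$-linearly equivalent to $f^*M+J$ with $M$ ample on $S$ and $J\geq0$. For small rational $t>0$, the boundary $B_1=\Delta_Z+(1-t)(B-\Delta_Z)+tJ$ is klt and $a(v;Z,B_1)<\alpha(r)$. For rational $0<\varepsilon<1$ put $B_\varepsilon=(1-\varepsilon)B^++\varepsilon B_1$. This boundary is klt, and
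$$B_\varepsilon\geq\Delta_Z,\qquad K_Z+B_\varepsilon\sim_\QQ-\varepsilon tf^*M,\qquad a(v;Z,B_\varepsilon)<\alpha(r).$$

If $\rho>0$, we choose $\varepsilon$ as follows. In this case $r\geq2$, so $d(u)=\alpha(r)$ for special $u$. Let $u$ be either $v$ or one of the finitely many special prime divisors of $Z$. Then $a(u;Z,B^+)\leq\alpha(r)$, and~\eqref{eqgain} gives
$$a(u';Z,B^+)\leq\alpha(r)-\rho/2<\alpha(r-\rho).$$
Take $\varepsilon$ so small that for all these $u$
\begin{equation}\label{eqeps}
a(u';Z,B_\varepsilon)<\alpha(r-\rho).
\end{equation}

Let $(S,B_S)$ be given by Lemma~\ref{lemadj} for $(Z,B_\varepsilon)$. We check that $B_S\geq\Delta_S$. Let $Q$ be a prime divisor of $S$, and let $E\subset Z$ be a prime divisor dominating it, with $\ord_E|_{k(S)}=m\,\ord_Q$. If $E$ is not special, then multiplicativity of ramification indices gives
$$a(Q;S,B_S)\leq\frac1{m\,e(E)}\leq\frac1{\overline e(Q)}\leq\overline d(Q).$$
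If $E$ is special, then so is $Q$. For $\rho=0$ we get $a(Q;S,B_S)\leq d(E)\leq\overline d(Q)$, since $\overline e\leq e$. For $\rho>0$, inequality~\eqref{eqeps} gives $a(Q;S,B_S)<\alpha(r-\rho)\leq\overline d(Q)$. Thus $B_S\geq\Delta_S$.

Let $\overline v$ be the special valuation proportional to $v|_{k(S)}$. Using $v$ if $\rho=0$ and $v'$ if $\rho>0$, we obtain $a(\overline v;S,B_S)<\alpha(r-\rho)$. Add to $B_S$ a general effective $\QQ$-divisor $\QQ$-linearly equivalent to the ample divisor $-(K_S+B_S)$. The result is an admissible pair for $\overline H$ and $L_1$ that violates Theorem~\ref{thmdisc}. This contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdisc}]
We use induction on $\trdeg_\KK L$. There is nothing to prove for $L=\KK$. Suppose that $v$ is special and $a(v;Z,B)<\alpha(r)$; in particular, $\dim Z>0$. If $\alpha(r)\leq1/e$, then $\Delta_Z=\Lambda_Z$, and Lemma~\ref{lemkey} with $S=\Spec k$ gives a contradiction. So $\alpha(r)>1/e$, and $d(u)=\alpha(r)$ for all special $u$. By Theorem~\ref{thmbchm}(1) and Lemma~\ref{lemmod}, we may assume that $v$ is given by a prime divisor $R$ on $Z$.

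\smallskip
\emph{Step 1: two boundaries on one variety.} Realize $Z$ as the generic fibre of a contraction $\overline Z\to V$ of normal projective $\KK$-varieties. Choose a proper closed subset $W\subset\overline Z$ that contains the support of $B$, the singular locus, and the branch locus of the normalization of $\overline Z$ in $L$. Let $\widetilde Y$ be a projective $H$-equivariant resolution of this normalization. We take it to be an isomorphism away from $W$, with the preimage of $W$ a simple normal crossing divisor. Put $Y=\widetilde Y/H$, and let $h\colon Y\to V$ be the induced morphism.

The variety $Y$ is $\QQ$-factorial. By~\eqref{eqhur}, every boundary on $Y$ supported over $W$ with coefficients less than one is klt. The divisor $K_Y+\Lambda_Y$ is not pseudo-effective, because its pullback is $K_{\widetilde Y}$ and $\widetilde Y$ is rationally connected.

Define a boundary $\Theta'$ on $Y$ as follows. It agrees with $B$ along the divisors coming from $Z$, and with $\Delta_Y$ along the divisors not dominating $V$. The remaining divisors are exceptional over $Z$; give them a rational coefficient less than one and sufficiently close to one. Then $\Theta'\geq\Delta_Y$. On the generic fibre of $h$, the divisor $\Theta'-\Delta_Y$ is big, as in Lemma~\ref{lemmod}, and $K_Y+\Theta'$ is $\QQ$-linearly equivalent to an effective divisor exceptional over $Z$.

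Add to $\Theta'$ the pullback of a general, sufficiently ample $\QQ$-divisor on $V$. We get a klt boundary $\Theta_1$ such that $\Theta_1-\Delta_Y$ is effective and big and
\begin{equation}\label{eqend}
K_Y+\Theta_1\sim_\QQ J_1+h^*M_V,\qquad J_1\geq0,\quad R\not\subseteq\operatorname{Supp}J_1,\quad M_V\text{ ample}.
\end{equation}
The ratios of sections of multiples of $K_Y+\Theta_1$ generate the field $k$. In particular, $K_Y+\Theta_1$ is not big.

Let $\Sigma$ be the sum of the special prime divisors of $Y$, and let $M$ be a general very ample divisor. For a small rational $\delta>0$ put
$$\Theta_*=\Delta_Y+\delta(\Sigma+M).$$
We may assume that $\Delta_Y+\delta\Sigma\leq\Lambda_Y$ and that $K_Y+\Lambda_Y+\delta M$ is not pseudo-effective. Then $K_Y+\Theta_*$ is not pseudo-effective either. By bigness, $\Theta_1-\Delta_Y$ is $\QQ$-linearly equivalent to an effective divisor containing $\Sigma$ and $M$ in its support. Replace a small multiple of $\Theta_1-\Delta_Y$ by the same multiple of this divisor, and decrease $\delta$. Then $\Theta_1$ is still klt and satisfies~\eqref{eqend}, and $\Theta_1-\Theta_*$ is effective and big.

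Let $\tau$ be the least number for which $K_Y+\Lambda_Y+(\delta+\tau)M$ is pseudo-effective. It is positive, and it is rational by~\cite[Corollary~1.1.7]{BCHM}. Take a general effective $M'\sim_\QQ\tau M$ with small coefficients, and put
$$\Theta_0=\Lambda_Y+\delta M+M'.$$
This boundary is klt, and $\Theta_0-\Theta_*$ is effective and big. The divisor $K_Y+\Theta_0$ is pseudo-effective but not big.

\smallskip
\emph{Step 2: a chain of fibrations.} Apply Theorem~\ref{thmbchm}(4) to the triangle with vertices $\Theta_*,\Theta_0,\Theta_1$. The boundaries $\Theta$ with $K_Y+\Theta$ pseudo-effective form a rational polygon, which contains $[\Theta_0,\Theta_1]$ and does not contain $\Theta_*$. On each segment from $\Theta_*$ to a point of $[\Theta_0,\Theta_1]$, take the first point of this polygon. These points form a polygonal path along which $K_Y+\Theta$ is not big. Its ends are $\Theta_0$ and $\Theta_1$, since for $i=0,1$ the divisor $\Theta_i-\Theta_*$ is big and $K_Y+\Theta_i$ is not. Divide the path into finitely many segments with rational ends, each having a common weak lc model.

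Let $\Theta$ be a rational point of the path, and let $\phi\colon Y\dashrightarrow Y'$ be a weak lc model of $(Y,\Theta)$. The semiample divisor $K_{Y'}+\phi_*\Theta$ defines a contraction $Y'\to V_\Theta$ with $\dim V_\Theta<\dim Y$. Its generic fibre, with the boundary $\phi_*\Theta$, is an admissible pair over $k_\Theta=\KK(V_\Theta)$. The field $k_\Theta$ is generated by ratios of sections of multiples of $K_Y+\Theta$. The log discrepancies $a_\Theta(u)=a(u;Y',\phi_*\Theta)$ satisfy
\begin{equation}\label{eqatheta}
a_\Theta(u)=a(u;Y,\Theta)+\min\{u(J)\mid 0\leq J\sim_\QQ K_Y+\Theta\}.
\end{equation}
So neither $k_\Theta$ nor $a_\Theta$ depends on $\phi$. Call $\Theta$ \emph{good} if $a_\Theta(u)\geq\alpha(r)$ for all special valuations $u$ trivial on $k_\Theta$.

\smallskip
\emph{Step 3: passing along the chain.} The divisor $\Theta_0-\Lambda_Y$ is effective and big. Hence $\Theta_0$ is good, by Lemma~\ref{lemkey} with $S=\Spec k_{\Theta_0}$.

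Let $[\Theta,\Xi]$ be one of our segments, with common weak lc model $\phi\colon Y\dashrightarrow Y'$. Assume that $\Theta$ is good. The midpoint of the segment defines a contraction $f\colon Y'\to S$ with $\dim S<\dim Y$. It is given by the sum of the semiample divisors at the two ends. So both $Y'\to V_\Theta$ and $Y'\to V_\Xi$ factor through $f$.

Every special prime divisor $E$ of $Y'$ comes from $Y$. Since $\Theta\geq\Theta_*$, we have $a_\Theta(E)\leq\alpha(r)-\delta$. As $\Theta$ is good, $E$ does not dominate $V_\Theta$, and therefore it does not dominate $S$. Thus $\Lambda_{Y'}=\Delta_{Y'}$ on the generic fibre of $f$. Consequently $\phi_*\Xi-\Lambda_{Y'}$ is effective and big on this fibre. Apply Lemma~\ref{lemkey} to the generic fibre of $Y'\to V_\Xi$ and to its contraction induced by $f$. It shows that $\Xi$ is good.

It follows that $\Theta_1$ is good. But $k_{\Theta_1}=k$, and~\eqref{eqend} and~\eqref{eqatheta} give
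$$a_{\Theta_1}(R)=a(R;Y,\Theta_1)\leq\alpha(r)-\delta.$$
This contradiction completes the proof.
\end{proof}

\section{Main results}

Theorem~\ref{thmdisc} gives the following obstruction to additive group actions.

\begin{theorem}\label{thminv}
Let $\widetilde X$ be a normal affine variety of dimension at most $n$ with rationally connected function field. Let a group $H$ of type $(p,r)$, where $r\geq3$ and $p>p_0(n)$, act faithfully on $\widetilde X$. Assume that all prime divisors of $X=\widetilde X/H$ over which $\widetilde X\to X$ is ramified are special. Then each of these divisors is invariant under $\SAut(X)$.
\end{theorem}
\begin{proof}
Suppose that a $\Ga$-action moves a special divisor $D$. By Lemma~\ref{lemslice}, $\KK(X)=k(s)$, and $D$ is a closed point of $\AAA^1_k\subset Z=\PP^1_k$. Every closed point $E$ of $\AAA^1_k$ is a prime divisor of $X$, so it is either unramified or special. Since $\alpha(r)=1$, we have $d(E)=1$ in both cases. Hence $\Delta_Z$ is supported at infinity and has degree less than one.

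Add to $\Delta_Z$ a small positive multiple of $D$, and then general $k$-points with small coefficients, to obtain a klt boundary $B$ of degree two. The pair $(Z,B)$ is admissible, and $a(D;Z,B)<1=\alpha(r)$. This contradicts Theorem~\ref{thmdisc}.
\end{proof}

It remains to find almost homogeneous varieties to which Theorem~\ref{thminv} applies. We begin with projective ones.

\begin{lemma}\label{lemproj}
Let $\overline G$ be a connected adjoint semisimple group of rank three. For every sufficiently large prime $p$ there are a subgroup $H=A\rtimes\langle c\rangle\subset\overline G$ of type $(p,3)$ and a normal projective compactification $P'$ of $\overline G$ with the following properties.
\begin{enumerate}
\item The left action of $\overline G$ and the right action of $H$ extend to $P'$.
\item The inertia group in $H$ of every prime divisor of $P'$ is trivial or conjugate to $\langle c\rangle$, and the second case occurs.
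\end{enumerate}
\end{lemma}
\begin{proof}
Let $T'$ be a maximal torus, and let $c\in N_{\overline G}(T')$ represent a Coxeter element. It has no nonzero fixed vectors in the cocharacter lattice. So its centralizer in $T'$ is finite, and $c$ has finite order $e$. Let $A$ be the $p$-torsion subgroup of $T'$. For large $p$, the group $H=A\rtimes\langle c\rangle$ is of type $(p,3)$, and the centralizer of $c$ in $H$ is $\langle c\rangle$.

Choose a maximal torus $T$ containing $c$, opposite Borel subgroups $TU$ and $TU^-$, and the corresponding simple roots $\beta_1,\beta_2,\beta_3$. Let $P$ be the wonderful compactification of $\overline G$; see~\cite[Section~6.1]{BK}. It is smooth and projective. Its unique closed $(\overline G\times\overline G)$-orbit
$$(\overline G/TU)\times(TU^-\backslash\overline G)$$
lies in every boundary divisor. The base point $z$ of this orbit has an open neighbourhood $U^-\times\AAA^3\times U$, in which $z=(1,0,1)$. This neighbourhood extends the big cell $U^-TU$, with $T$ embedded in $\AAA^3$ by the characters $-\beta_i$.

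Put $C=\overline Gz$. The right translates of $C$ are fibres of the second projection of the closed orbit, so any two of them are equal or disjoint. The stabilizer of $C$ in $H$ is $H\cap TU^-$. This is a finite subgroup of a Borel subgroup, hence abelian. It contains $c$, and therefore equals $\langle c\rangle$.

Choose a one-parameter subgroup $\nu\colon\Gm\to T$ that sends a primitive $e$-th root of unity to $c$. Adding $e$ times an antidominant cocharacter, we may assume that $\langle\beta_i,\nu\rangle<0$ for all $i$. Let $\Gm$ act on $P$ by right multiplication through $\nu$. In the above chart it acts trivially on $U^-$ and with positive weights on $\AAA^3\times U$. It also commutes with the left action of $\overline G$. So $C$ is a component of the fixed locus, and all its normal weights are positive.

By~\cite{BB}, the points attracted to $C$ form an open subset of $P$, which is locally over $C$ a product with a $\Gm$-module having positive weights. This subset is $\Spec_C\mathcal A$ for a graded sheaf of algebras $\mathcal A$. For sufficiently divisible $l$, the ideal $\mathcal A_{\geq l}$ defines the weighted blow-up of $P$ along $C$. This ideal is invariant under $\overline G$ and $\nu(\Gm)$. The exceptional divisor is the weighted projective bundle $\operatorname{Proj}_C\mathcal A$. The group $\nu(\Gm)$, and in particular $c$, acts on it trivially.

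Let $P'$ be obtained from $P$ by performing this weighted blow-up and its translates along the $p^3$ disjoint subvarieties $Ch$, $h\in H$. Then (1) holds, and the exceptional divisors have inertia groups conjugate to $\langle c\rangle$. Any other prime divisor comes from $P$. It either meets $\overline G$, where $H$ acts freely, or contains the closed orbit, where $H$ acts faithfully. So its inertia group is trivial.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thmmain}
Let $G$ be a connected semisimple group of rank at least four, and let $m\geq0$. There are a finite subgroup $\Gamma\subset G$, a normal affine $G$-variety $X$ with open orbit $G/\Gamma$, and a prime divisor $D\subset X$ with the following properties.
\begin{enumerate}
\item The divisor $D$ is invariant under $\SAut(X)$. In particular, $X$ is not flexible.
\item For every normal unirational affine variety $Y$ with $\dim Y\leq m$, the divisor $D\times Y$ is invariant under $\SAut(X\times Y)$. In particular, $X\times\AAA^m$ is not flexible.
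\end{enumerate}
\end{theorem}
\begin{proof}
Choose a Levi subgroup of $G$ of semisimple rank three. Its centre has positive dimension. Let $G_1$ be the product of its derived subgroup and a one-dimensional central torus. There is an isogeny $G_1\to\overline G\times\Gm$, where $\overline G$ is adjoint of rank three. Denote its kernel by $\Gamma_0$. Take $H$ and $P'$ from Lemma~\ref{lemproj}, with $p>p_0(\dim G+m)$.

Let $\mathcal L$ be an ample $(\overline G\times H)$-linearized line bundle on $P'$. Replacing it by its $|H|$-th power, we may assume that the stabilizer in $H$ of each point acts trivially on the fibre over that point. The cone
$$X_1=\Spec\bigoplus_{i\geq0}H^0(P',\mathcal L^{\otimes i})$$
is a normal affine variety with commuting actions of $\overline G\times\Gm$ and $H$. Away from its vertex it is a principal $\Gm$-bundle over $P'$. The preimage of $\overline G\subset P'$ is an open orbit of $\overline G\times\Gm$ with trivial stabilizer, and $H$ acts freely on it. The prime divisors in its complement are the cones over the boundary divisors of $P'$. By the choice of $\mathcal L$, they have the same inertia groups as those divisors.

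Let $G_1$ act on $X_1$ through the isogeny, and put
$$\widetilde X=G\times^{G_1}X_1,\qquad X=\widetilde X/H.$$
These varieties are normal, and they are affine because $G_1$ is reductive. The variety $\widetilde X$ has an open $G$-orbit $G/\Gamma_0$, so it is unirational. The image of this orbit in $X$ is an open orbit $G/\Gamma$ with $\Gamma$ finite.

The group $H$ acts freely on $G/\Gamma_0$. The boundary divisors of $\widetilde X$ have the form $G\times^{G_1}E$, where $E$ is a boundary divisor of $X_1$, and they have the same inertia groups as $E$. By Lemma~\ref{lemproj}(2), all branch divisors of $\widetilde X\to X$ are special, and there is such a divisor $D$. The same holds for $\widetilde X\times Y\to X\times Y$ and the divisor $D\times Y$. By Theorem~\ref{thminv}, this divisor is invariant under $\SAut(X\times Y)$.

By normality, a general point of $D\times Y$ is regular both on $X\times Y$ and on $D\times Y$. At such a point all $\Ga$-orbits are tangent to $D\times Y$. So $X\times Y$ is not flexible. Assertion (1) is the case where $Y$ is a point.
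\end{proof}

On an affine spherical variety the full automorphism group is always transitive on the regular locus~\cite{Sh2}. This weaker property also fails for our varieties.

\begin{cor}
Every connected semisimple group of rank at least four acts with an open orbit on a normal affine variety $X$ such that $\Aut(X)$ is not transitive on $\Xreg$.
\end{cor}
\begin{proof}
Take $X$ and $D$ from Theorem~\ref{thmmain}. The group $\SAut(X)$ is normal in $\Aut(X)$, so its open orbit is $\Aut(X)$-invariant. This orbit does not meet $D$.
\end{proof}

Our method does not decide whether non-flexible examples exist for groups of rank two or three, or with a connected generic stabilizer. The bound $p_0(n)$ depends on the constants in Birkar's theorems, and we do not compute it.

We close with two examples. The first shows that the results of~\cite{GK,Sh2}, which concern complexity zero, do not extend to complexity three.

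\begin{example}
Let $\overline G=\mathrm{PGL}_2^3$. Then $P=(\PP^3)^3$, and $H=(\ZZ/p)^3\rtimes\ZZ/2$, where the involution acts by inversion. Take $P'$ and $\mathcal L$ as above, with $p$ large. Let $\widetilde X$ be the affine cone over $P'\times\PP^1$ with respect to $\mathcal L\boxtimes\mathcal O(1)$. The group $G=\mathrm{SL}_2^4$ acts on it with the open orbit $\overline G\times(\AAA^2\setminus\{0\})$. The inertia groups of prime divisors are the same as for $P'$. By Theorem~\ref{thminv}, the normal almost homogeneous variety $X=\widetilde X/H$ is not flexible. It has dimension $11$, and a general orbit of a Borel subgroup of $G$ has codimension three.
\end{example}

The second example illustrates Theorem~\ref{thminv} by explicit equations.

\begin{example}
Let the same group $H$ act on $\Gm\times\AAA^6$ with coordinates $y$ and $a_i,b_i$, $i=1,2,3$. The $i$-th factor $\ZZ/p$ multiplies $a_i$ and $b_i$ by inverse roots of unity. The involution sends $y$ to $-y$ and swaps each $a_i$ with $b_i$. This action is free in codimension one. The invariants
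$$t=y^2,\qquad x_i=\frac{a_i^p+b_i^p}2,\qquad w_i=\frac{a_i^p-b_i^p}{2y},\qquad z_i=a_ib_i$$
identify the quotient with the open subset $\{t\neq0\}$ of the normal variety
$$X=\{x_i^2-tw_i^2=z_i^p,\ \ i=1,2,3\}\subset\AAA^{10}.$$
The divisor $\{t=0\}$ is reduced and irreducible, and it is special because $t=y^2$. Apply Theorem~\ref{thminv} to the normalization of $X$ in $\KK(y,a_i,b_i)$, multiplied by $\AAA^m$. For $p>p_0(m+7)$, every $\Ga$-action on $X\times\AAA^m$ preserves the divisor $\{t=0\}$, and hence fixes $t$. In contrast, on the single hypersurface $x^2-tw^2=z^p$ the locally nilpotent derivation $w^2\partial_x+2x\,\partial_t$ moves this divisor.
\end{example}

\end{document}
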